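\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\begin{document}

\title[Non-autonomous B\"acklund transformations]{B\"acklund transformations with parameter for non-autonomous many-body systems related to KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the B\"acklund transformations (BTs) with parameter of Hone, Kuznetsov and Ragnisco to the non-autonomous many-body H\'enon-Heiles, Garnier and Neumann systems. Each BT has an explicit generating function and creates one additional body, whose pole in the Lax matrix is the B\"acklund parameter. Spectrality becomes a Riccati equation in this parameter. Our main result is that the additional body is unavoidable. With at least two degrees of freedom, a product of real autonomous BTs has a canonical deformation, in powers of the non-autonomous term, if and only if one body with a prescribed coupling is created for each distinct parameter. The deformation is not assumed to be algebraic or of gauge type.
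\end{abstract}
\maketitle

\section{Introduction}
\noindent
A B\"acklund transformation (BT) of a finite-dimensional integrable system is a canonical map which preserves the integrals of motion and depends on a parameter $\lambda$. Kuznetsov and Sklyanin \cite{KS} observed that $\lambda$ and its conjugate variable $\mu$ lie on the spectral curve, and called this property {\it spectrality}. Hone, Kuznetsov and Ragnisco \cite{HKR} obtained such maps for the many-body H\'enon-Heiles, Garnier and Neumann systems from the Darboux transformation of KdV. These maps have since been extended to higher restricted flows \cite{Ze} and to Stiefel varieties \cite{FJ}, and explained as translations on Jacobians \cite{KV}; see also \cite{Su}. All of this concerns autonomous systems. The paper \cite{HKR} ends by asking for BTs with parameter in the non-autonomous case, and suggests that a deformation with respect to $\lambda$ will be needed.

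The non-autonomous systems are of Painlev\'e type \cite{OR,Ho,AK}. Their known BTs \cite{Ho,AK,Fo} are Schlesinger transformations \cite{JM}, which have no continuous parameter. Adler and Kolesnikov \cite{AK}, whose work is the closest to ours, note that a Darboux gauge transformation preserves the form of the Lax matrix only if $\lambda$ is one of its poles. At any other point it inserts an apparent singularity. This mechanism is well known, and its effect on tau functions is described in \cite{Be,BC,CGRT}. The symplectic geometry of such modifications is studied in \cite{LOZ,DDX}, and generating functions for Schlesinger transformations of Fuchsian systems are given in \cite{DST}.

We answer the question of \cite{HKR} in two parts. Theorem~\ref{T1} turns the insertion of a singularity into a canonical BT from $n$ to $n+1$ bodies, with a generating function and a deformed spectrality property. It contains the three BTs of \cite{HKR} as a special case. Theorem~\ref{T2} determines which products of autonomous BTs admit a canonical deformation. In particular none does with a fixed number of bodies, even if the Hamiltonian is corrected and $\lambda$ is allowed to depend on time. The proof regards isomonodromy as a slow modulation of isospectral motion, as in \cite{Ta,Kr}. Averaging in the manner of Poincar\'e gives a linear relation between abelian integrals, and a monodromy argument shows that its coefficients vanish.

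All three systems have a Lax matrix of the form
\begin{equation}\label{lax}
L(u)=\begin{pmatrix}A&B\\ \Pi&-A\end{pmatrix}
=\sum_{j=1}^n\frac{\ell_j}{u-a_j}
+\begin{pmatrix}\frac12\Delta_t&E\\ \Delta&-\frac12\Delta_t\end{pmatrix},
\end{equation}
where the $a_j$ are distinct, $\Delta$ and $E$ are polynomials in $u$, and
$$
\ell_j=\begin{pmatrix}q_jp_j&-p_j^2+m_j^2/q_j^2\\ q_j^2&-q_jp_j\end{pmatrix}.
$$
In Section 2 we give the general construction and then complete it for each system. Section 3 proves that the additional body is necessary.

\section{Non-autonomous systems and KdV}
\subsection{Restricting the BT}
\noindent
Let $\kappa$ be a constant and consider the linear system
\begin{equation}\label{lin}
\kappa\Psi_u=L\Psi,\qquad \Psi_t=N\Psi,\qquad
N=\begin{pmatrix}0&u-V\\1&0\end{pmatrix}.
\end{equation}
Its compatibility condition $L_t=[N,L]+\kappa N_u$ reads
\begin{equation}\label{comp}
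\Pi_t=2A,\qquad A_t=(u-V)\Pi-B,\qquad B_t=\kappa-2(u-V)A.
\end{equation}
The residues give $q_{j,t}=p_j$ and $p_{j,t}=(a_j-V)q_j-m_j^2/q_j^3$. Thus $f=q_j^2$ solves the Ermakov-Pinney equation
\begin{equation}\label{EP}
ff_{tt}-\tfrac12f_t^2+2(V-a)f^2+2m^2=0
\end{equation}
with $(a,m)=(a_j,m_j)$. Put
$$
\rho=\sum_jq_j^2,\qquad
K=\frac12\sum_j\Big(p_j^2-a_jq_j^2-\frac{m_j^2}{q_j^2}\Big),\qquad
\tau=\kappa t+\mathrm{const}.
$$
The polynomial part of (\ref{comp}) gives $E=(u-V)\Delta-\frac12\Delta_{tt}+\rho$ and one further equation, which can be integrated once. The three systems and their Hamiltonians are as follows, with $P=V_t$:
$$
\begin{array}{l|l|l|l}
&\Delta&\mbox{integrated equation}&h-K\\ \hline
\mbox{H\'enon-Heiles}&-16u-8V&4V_{tt}+12V^2+2\rho=\tau&
\frac12P^2+V^3+\frac14V(2\rho-\tau)\\
\mbox{Garnier}&1&2\rho-V=\tau&\frac18V^2\\
\mbox{Neumann}&0&2\rho=\tau&0
\end{array}
$$
The Poincar\'e-Cartan form is $\theta-h\,dt$, where $\theta=\sum_jp_j\,dq_j$, with $P\,dV$ added for H\'enon-Heiles. For Neumann it is restricted to $\rho=\tau/2$, $\sum_jq_jp_j=\kappa/4$, and $V$ is the Lagrange multiplier. When $\kappa=0$, $\tau$ is a constant and these are the systems of \cite{HKR}, up to a shift of $u$ for Garnier. We write $x$ for a point of phase space and put $R(u)=A^2+B\Pi$.

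Take $\lambda\ne a_1,\dots,a_n$ and a solution $y$ of
\begin{equation}\label{ric}
y_t=\lambda-V-y^2.
\end{equation}
The Darboux transformation is given by
$$
\tilde V=2\lambda-V-2y^2,\qquad
M=\begin{pmatrix}-y&y^2+u-\lambda\\1&-y\end{pmatrix},
$$
and satisfies $M_t=\tilde NM-MN$. The substitution $\tilde\Psi=(u-\lambda)^{-1/2}M\Psi$, which preserves the monodromy up to sign, leads to
\begin{equation}\label{gauge}
\tilde L=MLM^{-1}+\kappa M_uM^{-1}-\frac{\kappa}{2(u-\lambda)}.
\end{equation}
This matrix is traceless, has only simple poles, and solves (\ref{comp}) with potential $\tilde V$. With $D(u)=B+2yA-y^2\Pi$, multiplying out gives
\begin{gather}
\tilde\Pi=\frac{D(u)}{u-\lambda},\qquad
\tilde A=y\Pi-A-y\tilde\Pi+\frac{\kappa}{2(u-\lambda)},\label{ent}\\
\tilde R=R+\kappa\,\frac{y\Pi-A}{u-\lambda}+\frac{\kappa^2}{4(u-\lambda)^2}.\label{Rt}
\end{gather}
Put $Z_j=q_jp_j-yq_j^2$. The residues of (\ref{ent}) at $a_j$ and at $a_0=\lambda$ define the new variables
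\begin{gather}
\tilde q_j^2=\frac{Z_j^2-m_j^2}{(\lambda-a_j)q_j^2},\qquad
\tilde q_j\tilde p_j=-Z_j-y\tilde q_j^2\qquad(1\le j\le n),\label{old}\\
\tilde q_0^2=D(\lambda),\qquad
\tilde q_0\tilde p_0=\tfrac12\kappa-y\tilde q_0^2.\label{new}
\end{gather}
In this section the variables are complex and generic, and sums over new variables include $j=0$. We define $\mu=y\Pi(\lambda)-A(\lambda)$.

\begin{theorem}\label{T1}
For each of the three systems the following hold.

{\rm(i)} $\tilde L$ is the Lax matrix of a solution of the same system, with the same $\tau$, and with one additional body having $a_0=\lambda$ and $m_0=\kappa/2$.

{\rm(ii)} As functions of $(x,y,\tau,\lambda)$, the new variables satisfy
\begin{equation}\label{master}
\theta-\tilde\theta=dF+\tfrac12y\,d\tau+\tfrac12\mu\,d\lambda,\qquad
\tilde h=h-\tfrac12\kappa y,
\end{equation}
where $Z_j^2=m_j^2+(\lambda-a_j)q_j^2\tilde q_j^2$ and
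\begin{equation}\label{F}
F=\sum_{j=1}^n\Big(Z_j+\frac{m_j}{2}\log\frac{Z_j-m_j}{Z_j+m_j}\Big)
-\frac\kappa2\log\tilde q_0+\frac y2(\rho+\tilde\rho-\tau)+W.
\end{equation}
The polynomial $W$, and $y$ as a function of the old and new coordinates, are given below. In particular $\theta-h\,dt=\tilde\theta-\tilde h\,dt+dF$ for fixed $\lambda$, and $\mu=-2\,\partial F/\partial\lambda$.

{\rm(iii)} Spectrality takes the form
\begin{equation}\label{spec}
\operatorname*{res}_{u=\lambda}\tilde R=\kappa\mu,\qquad
\mu^2=R(\lambda)-\Pi(\lambda)\,\tilde q_0^2.
\end{equation}
If $y=\phi_t/\phi$, where $(\phi_t,\phi)^T$ solves both equations {\rm(\ref{lin})} with $u=\lambda$, then $\tilde q_0^2=\kappa y_\lambda$ and $\mu=\kappa\,\partial_\lambda\log\phi$, and the dependence of $\tilde L$ on $\lambda$ is isomonodromic.
\end{theorem}

For $\kappa=0$ the condition $\tilde q_0=0$ is preserved by the flow, and imposing it gives the BTs of \cite{HKR} with $\mu^2=R(\lambda)$. For $\kappa\ne0$, (\ref{master}) shows that $-\mu/(2\kappa)$ plays the role of the Hamiltonian for the deformation in $\lambda$.

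\begin{proof}
By (\ref{Rt}) the residues of $\tilde L$ have determinants $-m_j^2$, with $m_0=\kappa/2$, so they have the required form. The polynomial part of $D$ is $D_\infty=E+y\Delta_t-y^2\Delta$, and (\ref{ent}) gives
\begin{equation}\label{inf}
\tilde\Delta=\frac{D_\infty(u)-D_\infty(\lambda)}{u-\lambda},\qquad
\tilde\rho=D_\infty(\lambda).
\end{equation}

Let $G_j$ be the $j$th summand in (\ref{F}). Then $dG_j=\frac12Z_j\,d\log(Z_j^2-m_j^2)$, so by (\ref{old}) and (\ref{new})
\begin{align*}
p_j\,dq_j-\tilde p_j\,d\tilde q_j&=dG_j-\frac{Z_j\,d\lambda}{2(\lambda-a_j)}+\frac y2\,d(q_j^2+\tilde q_j^2),\\
-\tilde p_0\,d\tilde q_0&=-\frac\kappa2\,d\log\tilde q_0+\frac y2\,d(\tilde q_0^2).
\end{align*}
Also $\mu=\mu_\infty-\sum_jZ_j/(\lambda-a_j)$, where $\mu_\infty=y\Delta(\lambda)-\frac12\Delta_t$. The first identity in (\ref{master}) is therefore equivalent to
\begin{equation}\label{W}
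dW+\tfrac12(\rho+\tilde\rho-\tau)\,dy
=P\,dV-\tilde P\,d\tilde V-\tfrac12\mu_\infty\,d\lambda,
\end{equation}
where the terms in $P,\tilde P$ occur only for H\'enon-Heiles. For (i) and (ii) it remains to check the form of $\tilde\Delta$, the integrated equation, the formula for $\tilde h$, and (\ref{W}). This is done in the next three subsections.

The relations (\ref{spec}) follow from (\ref{Rt}) and the definitions of $\mu$ and $D$. The first equation in (\ref{lin}) gives $\kappa y_\lambda=D(\lambda)$ and $\kappa\phi_\lambda=\mu\phi$. Differentiating $\tilde\Psi$ then yields the deformation equation
$$
\kappa\tilde\Psi_\lambda=-\Big(\frac{\tilde\ell_0}{u-\lambda}+\tilde q_0^2N_u\Big)\tilde\Psi ,
$$
which proves (iii).
\end{proof}

We shall also need the known Schlesinger transformation \cite{Ho,AK}, in which $\lambda$ is already the pole of a body $(q_0,p_0,m_0)$. Then
\begin{equation}\label{schl}
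y=(q_0p_0+m_0)/q_0^2
\end{equation}
solves (\ref{ric}) and makes $D$ regular at $\lambda$. Formulae (\ref{ent}) and (\ref{Rt}) give
$$
\tilde q_0^2=D(\lambda),\qquad
\tilde q_0\tilde p_0=\tilde m_0-y\tilde q_0^2,\qquad
\tilde m_0=m_0+\tfrac12\kappa .
$$
The proof of (\ref{master}), with $\lambda$ fixed, is unchanged if $-\frac\kappa2\log\tilde q_0$ is replaced by $-m_0\log q_0-\tilde m_0\log\tilde q_0$.

\subsection{Generalised H\'enon-Heiles system}
\noindent
Here
$$
E=-16u^2+8Vu-4V^2-\rho+\tau,\qquad
R=256u^3-16\tau u+32h+O(u^{-1}).
$$
From (\ref{inf}) we get $\tilde\Delta=-16u-8\tilde V$. Hence $\tilde L$ has the H\'enon-Heiles form with $\tau$ replaced by $\tilde\tau=4\tilde V_{tt}+12\tilde V^2+2\tilde\rho$. By (\ref{Rt}), $\tilde R-R=-16\kappa y+O(u^{-1})$. Therefore $\tilde\tau=\tau$ and $\tilde h=h-\kappa y/2$.

We take, as in \cite{HKR},
$$
W=\tfrac{16}5y^5+4(V+\tilde V)y^3+2(V^2+V\tilde V+\tilde V^2)y,\qquad
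y^2=\lambda-\tfrac12(V+\tilde V).
$$
To verify (\ref{W}), put $S=\lambda-y^2$, $\delta=y_t$ and $\zeta=\frac12(\tilde P-P)$, so that
$$
V=S-\delta,\quad \tilde V=S+\delta,\quad
P=-2y\delta-\zeta,\quad \tilde P=-2y\delta+\zeta .
$$
Then (\ref{inf}) gives $\rho+\tilde\rho-\tau=8\zeta y-12S^2-4\delta^2$, while $\mu_\infty=-24Sy-16y^3-4\zeta$. Both sides of (\ref{W}) are equal to
$$
(12Sy+8y^3)\,dS+4y\delta\,d\delta+(24Sy^2+16y^4+4\zeta y)\,dy .
$$

\subsection{Garnier system}
\noindent
In this case
$$
E=u-\rho+\tau,\qquad R=u+\tau+(\tfrac14\tau^2-2h)u^{-1}+O(u^{-2}).
$$
From (\ref{inf}) we get $\tilde\Delta=1$ and
$$
y^2=\lambda+\tau-\rho-\tilde\rho ,
$$
which is the same as $2\tilde\rho-\tilde V=\tau$. Since $\tilde R-R=\kappa y/u+O(u^{-2})$, we have $\tilde h=h-\kappa y/2$. Finally $\mu_\infty=y$, and (\ref{W}) holds with
$$
W=\tfrac16y^3-\tfrac12\lambda y .
$$
The last two terms of (\ref{F}) add up to $-y^3/3$.

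\subsection{Neumann system on the sphere}
\noindent
The radius of the sphere now varies with time, and
$$
E=\rho=\tfrac12\tau,\qquad
R=\rho^2u^{-1}+(\tfrac1{16}\kappa^2-2\rho h)u^{-2}+O(u^{-3}).
$$
From (\ref{inf}) we get $\tilde\Delta=0$ and $\tilde\rho=\tau/2$. The second constraint follows by differentiation. Since $\tilde R-R=\kappa y\rho/u^2+O(u^{-3})$, we again have $\tilde h=h-\kappa y/2$. Equation (\ref{W}) holds with $W=0$, and the last two terms of (\ref{F}) vanish. Summing the definitions of the $Z_j$ gives
$$
y=\rho^{-1}\Big(\frac\kappa4-\sum_{j=1}^nZ_j\Big).
$$
At $\kappa=0$ this elementary relation is the expression for $y$ in terms of the coordinates which is missing in \cite{HKR}. The proof of Theorem~\ref{T1} is complete.

\section{Necessity of the additional body}
\subsection{Deformations of the autonomous BTs}
\noindent
From now on the $a_j$ are real and $m_j^2\le0$, so that the inverse square forces are repulsive or absent. The number of degrees of freedom is $g=n+1$, $n$ or $n-1$ in the three cases, and we assume $g\ge2$.

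We recall the standard description of the autonomous motion \cite{DMN,Mu}. Set $\kappa=0$, fix $\tau$, and let $X$ be the Hamiltonian vector field. Put $Q=\prod_j(u-a_j)$. Then $U=Q\Pi$ is a polynomial of degree $g$ with constant leading coefficient, and
$$
\cR=Q^2R=\cR_0(u)+Q(u)\sum_{k=0}^{g-1}H_ku^k .
$$
Here $\cR_0$ is a fixed polynomial of degree $2g+1$, and $H=(H_0,\dots,H_{g-1})$ are the commuting integrals. The spectral curve $\Gamma$ is $w^2=\cR(u)$, and we put $v=w/Q$.

The zeros $u_i$ of $U$ interlace with the $a_j$. We call a Liouville torus {\it regular} if $\cR$ has simple real roots $e_1<\dots<e_{2g+1}$ and $u_i\in J_i=[e_{2i-1},e_{2i}]$. Such tori fill almost all of the Garnier and Neumann phase spaces, and for large $\tau$ they occur in the potential well of H\'enon-Heiles. A regular torus is the product of the ovals of $\Gamma$ over the $J_i$, or a finite covering of this product if some $m_j$ vanish.

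The flow is linear, with velocity independent of $H$, in the coordinates $\sum_i\int^{u_i}u^kdu/w$, $0\le k<g$. Hence the average over the torus of a function $G$ of $L$ is
\begin{equation}\label{avg}
\av G=\frac{\oint\!\cdots\!\oint G\,\varpi}{\oint\!\cdots\!\oint\varpi},\qquad
\varpi=\prod_{i<k}(u_k-u_i)\,\frac{du_1}{w_1}\wedge\dots\wedge\frac{du_g}{w_g}.
\end{equation}
The frequencies $\nu_1,\dots,\nu_g$ are obtained by applying the inverse of the matrix of periods of $u^kdu/w$ over the ovals to a constant vector. We call a function {\it admissible} if it is a polynomial in the coefficients of $L$ and in those $q_j^{-2}$ for which $m_j\ne0$. For $u$ outside the $J_i$ we put
$$
\chi(u)=v(u)\,\av{1/\Pi(u)},
$$
taking $v(u)>0$ for $u>e_{2g+1}$.

For $\lambda>e_{2g+1}$ let $\cB_\lambda$ be the autonomous BT with
$$
y=\frac{A(\lambda)+\mu}{\Pi(\lambda)},\qquad \mu=v(\lambda).
$$
The choice $\mu=-v(\lambda)$ gives its inverse, up to signs of the $q_j$. In either case $\av y=\mu\av{1/\Pi(\lambda)}$, because $A/\Pi$ is a total derivative. By (\ref{old}) the map is real and smooth. The new zeros $\tilde u_i$ interlace with the $a_j$, remain bounded under the flow and satisfy $\cR(\tilde u_i)\ge0$, so they lie in the same $J_i$. Since $\cB_\lambda$ is canonical and preserves $H$, it preserves the averages (\ref{avg}).

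Let $\mathcal U$ be a family of regular tori, with $(H,\tau)$ ranging over an open box. Let $\lambda_r(\tau)>e_{2g+1}$ be smooth functions with pairwise distinct values, let $s_r$ be non-zero integers, and consider on $\mathcal U$ the map
$$
\Phi_0=\cB_{\lambda_1}^{s_1}\circ\dots\circ\cB_{\lambda_l}^{s_l},\qquad l\ge1 .
$$
As the target of a deformation we allow a non-autonomous system of the same type with any number of additional bodies, possibly none. Their poles $b_k$ are real constants, distinct from each other and from the $a_j$. Their couplings are $\kappa\sigma_k$, with $\sigma_k^2$ real and non-zero. The target Hamiltonian may also be corrected by $\kappa h_1$, where $h_1$ is any admissible function of the original bodies with coefficients depending on $\tau$. This allows in particular for first order shifts of the $a_j$ and of the non-zero $m_j$.

By a {\it deformation} of $\Phi_0$ we mean a formal power series $\Phi$ in $\kappa$, with smooth real coefficients on $\mathcal U$, which leaves $\tau$ unchanged and has the form
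$$
\tilde x=\Phi_0(x)+\kappa\xi+\cdots
$$
on the original variables, and
$$
\tilde q_k^2=\kappa f_k+\cdots,\qquad
\tilde q_k\tilde p_k=\tfrac12\kappa X(f_k)+\cdots
$$
on the additional ones, with $f_k$ nowhere zero. We require that, order by order, $\Phi$ takes solutions to solutions and preserves $\kappa\,d\theta-dh\wedge d\tau$. Any actual family of canonical transformations of this form which is smooth in $\kappa$ gives a deformation by Taylor expansion. For Neumann the source phase spaces for different $\kappa$ are identified by $p_j\mapsto p_j+\kappa q_j/(4\rho)$, which preserves this two-form.

\begin{theorem}\label{T2}
If $\Phi_0$ has a deformation, then the $\lambda_r$ are constant, there are exactly $l$ additional bodies, and after renumbering
\begin{equation}\label{cond}
b_r=\lambda_r,\qquad \sigma_r^2=s_r^2/4\qquad(r=1,\dots,l).
\end{equation}
Conversely, under these conditions a deformation exists with $h_1=0$. In particular, $\Phi_0$ never has a deformation which preserves the number of bodies.
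\end{theorem}

\subsection{Averaging}
\noindent
In this subsection and the next, $t$ derivatives are taken along $X$.

\begin{lemma}\label{L1}
Let $f$ be a smooth, real, nowhere zero function on a regular torus which solves {\rm(\ref{EP})} with $(a,m)=(b,\sigma)$. Suppose that $b\ne a_j$ and $\sigma^2\ne0$ are real, and that $R(b)\ne0$. Then $b$ lies outside the $J_i$ and $\av{\sigma/f}=\pm\chi(b)$. If $\sigma$ is real, then $\Pi(b)=\pm v(b)f/\sigma$.
\end{lemma}

\begin{proof}
The functions $\psi_\pm=|f|^{1/2}\exp(\pm\int\sigma\,dt/f)$ solve $\psi_{tt}=(b-V)\psi$. By (\ref{comp}), $\Pi(b)$ solves (\ref{EP}) with $(a,m)=(b,v(b))$, and along each orbit it is a linear combination of $\psi_+^2$, $f$ and $\psi_-^2$.

Let $\sigma$ be real. Then $\psi_+^2$ and $\psi_-^2$ grow exponentially in opposite directions of time. As $\Pi(b)$ is bounded, $\Pi(b)=cf$ along each orbit, and (\ref{EP}) gives $c^2\sigma^2=R(b)$. By continuity $c$ is constant on the torus. So $\Pi(b)$ never vanishes, $b$ lies outside the $J_i$, and the formulae follow.

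Let $\sigma$ be imaginary. Then $\psi_\pm$ are bounded, so $b$ lies in the spectrum of $\partial_t^2+V$, which is the set $\cR\le0$ \cite{DMN}. Hence $R(b)<0$ and $b$ lies outside the $J_i$. The two real solutions
$$
|f|^{1/2}\cos\int|\sigma/f|\,dt,\qquad
|\Pi(b)|^{1/2}\cos\int|v(b)/\Pi(b)|\,dt
$$
have the same density of zeros, by Sturm's separation theorem. Thus $|\sigma/f|$ and $|v(b)/\Pi(b)|$ have equal time averages on every orbit, and hence equal averages over the torus.
\end{proof}

Suppose that $\Phi$ is a deformation, and write
$$
\theta-\Phi^*\tilde\theta=\alpha_0+\kappa\alpha_1+\cdots,\qquad
h-\Phi^*\tilde h=\kappa\epsilon_1+\kappa^2\epsilon_2+\cdots,
$$
where $\tilde h$ includes the correction $\kappa h_1$. Canonicity gives
\begin{equation}\label{can}
d\alpha_0=d\epsilon_1\wedge d\tau,\qquad d\alpha_1=d\epsilon_2\wedge d\tau .
\end{equation}
Apply (\ref{master}), with $\kappa=0$ and $\tilde q_0=0$, to each factor of $\Phi_0$. This gives $d\alpha_0=dY\wedge d\tau$, where $Y$ is the sum of $\frac12(y+\mu\lambda')$ over the factors and $\lambda'=d\lambda/d\tau$. Now fix $\tau$. By (\ref{can}), $\epsilon_1-Y$ is locally constant, so
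\begin{equation}\label{e1}
\av{\epsilon_1}=\frac12\sum_rs_r\big(\chi(\lambda_r)+\lambda_r'\,v(\lambda_r)\big)+\mathrm{const}.
\end{equation}

We can also compute $\epsilon_1$ directly. Expanding $\tilde\theta$ and $\tilde h$ about the point $\Phi_0(x)$ gives
\begin{align*}
-\alpha_1(X)&=d\theta(\xi,X)+\big(\theta(\xi)\big)_t+\sum_k\frac{f_{k,t}^2}{4f_k},\\
-\epsilon_1&=d\theta(\xi,X)+h_1
+\sum_k\Big(\frac{f_{k,t}^2-4\sigma_k^2}{8f_k}+\frac12(V-b_k)f_k\Big).
\end{align*}
For H\'enon-Heiles and Garnier the second line uses $dh(\xi)=d\theta(\xi,X)$. For Neumann it uses $dK(\xi)+\frac12V\,d\rho(\xi)=d\theta(\xi,X)$ and the linearised constraint $d\rho(\xi)+\sum_kf_k=0$.

Since $\Phi$ takes solutions to solutions, $f_k$ solves (\ref{EP}) with $(a,m)=(b_k,\sigma_k)$. Subtracting the two lines and using (\ref{EP}), we obtain
$$
\epsilon_1=\alpha_1(X)-h_1+\sum_k\frac{\sigma_k^2}{f_k}
+\Big(\theta(\xi)+\frac14\sum_kf_{k,t}\Big)_t .
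$$
By (\ref{can}), $\alpha_1$ is closed at fixed $\tau$, so its periods do not depend on $H$. Hence $\av{\alpha_1(X)}=\sum_i\beta_i\nu_i$ with constant $\beta_i$. Restrict $H$ to a small open set on which every $R(b_k)\ne0$. Averaging, and using Lemma~\ref{L1} and (\ref{e1}), we find that on this set
\begin{equation}\label{obs}
\frac12\sum_rs_r\big(\chi(\lambda_r)+\lambda_r'\,v(\lambda_r)\big)
-\sum_k(\pm\sigma_k)\chi(b_k)
=\sum_i\beta_i\nu_i-\av{h_1}+\mathrm{const}.
\end{equation}

\subsection{Independence of the abelian integrals}
\noindent
We now show that the left side of (\ref{obs}) must cancel term by term.

\begin{lemma}\label{L2}
Fix $\tau$ and an open set of real $H$ corresponding to regular tori. Let $z_1,z_2,\dots$ be finitely many distinct real numbers, different from the $a_j$ and from $e_{2g+1}$, and outside the $J_i$. Suppose that on this set
\begin{equation}\label{rel}
\sum_r\big(c_r\chi(z_r)+d_rv(z_r)\big)=\Lambda(H),
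\end{equation}
where $c_r,d_r$ are constants and $\Lambda$ is a constant linear combination of $1$, the $\nu_i$ and averages of admissible functions. Then all $c_r$ and $d_r$ vanish.
\end{lemma}

\begin{proof}
{\it Step 1: $\chi$ is an abelian integral.} This is classical \cite{FFM,JoM}, and we include the short derivation. For $u>e_{2g+1}$ the function $y=(A+v)/\Pi$ solves (\ref{ric}) with $\lambda=u$. Differentiating in $u$ gives $(\Pi y_u)_t=\Pi-2vy_u$. Since $\av y=\chi$, averaging gives
$$
d\chi=\eta,\qquad \eta=\frac{\av{U(u)}\,du}{2w}.
$$
The function $\chi=w\av{1/U}$ is holomorphic on the affine curve away from the ovals over the $J_i$, and vanishes at $e_{2g+1}$. So $\chi(z_r)$ is an integral of $\eta$ from a branch point to a point over $z_r$. As $\av U$ has degree $g$, the only singularity of $\eta$ is a double pole at infinity.

{\it Step 2: analytic continuation.} Let $\cH\subset\mathbb C^g$ be the set of $H$ for which $\cR$ has simple roots, and choose a base point $H^*$ in the given real set. The $a_j$ with $m_j=0$ are roots of $\cR$ for all $H$. We call the other roots {\it moving}. There are at least $g\ge2$ of them, and on $\cH$ they never meet the $a_j$.

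An admissible function is rational in the $(u_i,w_i)$ and regular near the real torus, and its denominator is a product of factors $u_i-u_k$ and $u_i-a_j$. In (\ref{avg}) we may therefore integrate over disjoint small contours around the $J_i$. Along any path in $\cH$ these contours can be carried by an isotopy of the plane which follows the roots and fixes the $a_j$. They stay disjoint and lift to a set of $a$-cycles, so their period matrix stays invertible. Hence $\Lambda$ and the coefficients of $\av U$ are holomorphic on the universal cover of $\cH$. The relation (\ref{rel}) continues along every path in $\cH$ which avoids the hyperplanes $\Sigma_r=\{\cR(z_r)=0\}$.

{\it Step 3: every moving root can reach $z_1$.} Since $g\ge2$, the hyperplanes $\Sigma_r$ are distinct, and for any $z$ our family of polynomials contains the pencils $\cR+c\,(u-z)Q$. The function $\cR/((u-z)Q)$ has finitely many critical values. So for all but finitely many $c$ the roots other than $z$ and the $a_j$ are simple, while $z$ and the $a_j$ have at most the multiplicities they have in $(u-z)Q$. Taking $z=z_1$, we see that a generic point of $\Sigma_1$ lies in $\cH$ and on no other $\Sigma_r$.

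The set of pairs $(H,e)$, with $H\in\cH$ and $e$ a moving root, is connected. Indeed the equation $\cR(e)=0$ can be solved for $H_0$, which identifies this set with a Zariski open subset of $\mathbb C^g$. Thus for each moving root $e$ at $H^*$ there is a path in $\cH$ from $H^*$ to a generic point $H'$ of $\Sigma_1$ along which $e$ is continued to $z_1$. We may assume that the path meets no $\Sigma_r$ before its end.

{\it Step 4: vanishing of periods.} Continue (\ref{rel}) along this path. Near $H'$ the function $z_1-e$ is a local equation of $\Sigma_1$. There $\chi(z_1)$ is the sum of $\int_e^{z_1}\eta$, taken along a short path, and an integral between branch points. Both $\int_e^{z_1}\eta$ and $v(z_1)$ are holomorphic multiples of $(z_1-e)^{1/2}$. Every other term of (\ref{rel}) is holomorphic at $H'$. Going once around $\Sigma_1$ therefore gives
$$
c_1\int_e^{z_1}\eta+d_1v(z_1)=0 .
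$$
If $c_1=0$ then $d_1=0$. Suppose that $c_1\ne0$. Returning to $H^*$, we obtain for each moving root $e$ a path on $\Gamma$ from $e$ to $(z_1,v(z_1))$ along which the integral of $\eta$ equals $-d_1v(z_1)/c_1$. Hence any two moving roots $e,e'$ are joined by a path $\pi$ with $\int_\pi\eta=0$, identically in $H$ near $H^*$.

Let $\iota$ be the hyperelliptic involution, and call $\pi-\iota\pi$ a cycle of type $\{e,e'\}$. Its $\eta$-period vanishes. We may also continue (\ref{rel}) around any loop in $\cH$ before applying this argument. The cycles obtained are the same, since they depend only on the paths chosen in Step 3. Let $\mathcal K\subset H_1(\Gamma,\mathbb Q)$ be the space of cycles on which every branch of $\eta$ near $H^*$ has identically zero period. Then $\mathcal K$ is invariant under monodromy, and contains a cycle of type $\{e,e'\}$ for any two moving roots.

{\it Step 5: conclusion.} We use the standard description of $H_1(\Gamma,\mathbb Z/2)$ by even sets of branch points \cite{Mu}. Two cycles whose types share exactly one root have odd intersection number. Cycles whose types connect all $2g+1$ roots generate $H_1(\Gamma,\mathbb Z/2)$, and hence span $H_1(\Gamma,\mathbb Q)$.

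Suppose that $m_j=0$. By the pencil argument with $z=a_j$, at a generic point of the hyperplane $\cR_u(a_j)=0$ the root $a_j$ is double and all other roots are simple. A loop around this hyperplane takes a moving root $e$ once around $a_j$. By the Picard-Lefschetz formula it acts as $\gamma\mapsto\gamma\pm2(\gamma\cdot\delta)\delta$, where $\delta$ has type $\{e,a_j\}$. Taking $\gamma\in\mathcal K$ of type $\{e,e'\}$, with $e'$ another moving root, gives $\delta\in\mathcal K$.

The types occurring in $\mathcal K$ thus connect all the roots, and every period of $\eta$ vanishes. Then $\int\eta$ is a meromorphic function on $\Gamma$ with a single simple pole. This is impossible in positive genus. Hence $c_1=d_1=0$, and the same argument applies to each $r$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\noindent
For necessity, apply Lemma~\ref{L2} to (\ref{obs}), taking as the $z_r$ the distinct points among the $\lambda_r$ and $b_k$. The coefficients of $v$ give $\lambda_r'=0$ for every $\tau$. Since $s_r$ and $\sigma_k$ are non-zero, the coefficients of $\chi$ show that the sets $\{\lambda_r\}$ and $\{b_k\}$ coincide, with $\sigma_r=\pm s_r/2$. This is (\ref{cond}).

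For sufficiency we deform the factors $\cB_{\lambda}^{\pm1}$ of $\Phi_0$ one at a time. At each stage $L$ denotes the current Lax matrix. It is a series in $\kappa$, in which the bodies already created contribute $O(\kappa)$.

At the first occurrence of a parameter $\lambda$ we use Theorem~\ref{T1}. We have $\partial D(\lambda)/\partial y=-2\mu$, which is non-zero at leading order. So the equation $\kappa y_\lambda=D(\lambda)$ has a unique formal solution with leading term $(A\pm v)/\Pi$, and its coefficients are smooth on $\mathcal U$. By (\ref{comp}) the defect $\varepsilon=y_t-\lambda+V+y^2$ satisfies $\kappa\varepsilon_\lambda=-2\mu\varepsilon$. Hence $\varepsilon=0$ order by order, and (\ref{ric}) holds. The resulting BT deforms $\cB_\lambda^{\pm1}$ and creates a body with $\tilde q_0^2=\kappa y_\lambda$ and $\sigma=\frac12$.

At each of the remaining $|s_r|-1$ occurrences we use (\ref{schl}), which increases $\sigma$ by $\frac12$. The leading term of $y$ is now $(f_t+2\sigma)/(2f)$. By Lemma~\ref{L1} it equals $(A\pm v)/\Pi$, so again $\tilde q_0^2=D(\lambda)=O(\kappa)$. The sign is the same as at the preceding step. Indeed, if $\hat y$ is the leading term used there, then $f_t=2\sigma-2\hat yf$, so that $\av y=\av{\sigma/f}=\av{\hat y}$, and $\chi(\lambda)\ne0$.

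Every step is canonical by (\ref{master}) and takes solutions to solutions. It remains to check that the leading coefficients $\tilde f$ never vanish. By recurrence of the flow, a function on a torus has no zeros if its derivative along $X$ equals one and the same non-zero constant at every zero. This applies to the body at $\lambda$, for which $\tilde f_t=2\tilde\sigma-2y\tilde f$. For a body at $b\ne\lambda$, (\ref{old}) gives
$$
\tilde f=\frac{f\,(y_+-y)(y_--y)}{\lambda-b},\qquad
y_\pm=\frac{f_t\pm2\sigma}{2f},
$$
and the same remark applies because $(y_\pm-y)_t=b-\lambda-(y_\pm+y)(y_\pm-y)$. This completes the proof. \qed

\section{Conclusions}
\noindent
The BTs of \cite{HKR} extend to the non-autonomous systems, and the B\"acklund parameter becomes an isomonodromic time, as suggested there. It does so as the pole of a new body, whose presence, position and coupling are all forced.

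Theorem~\ref{T1} is exact and holds for all values of the constants. Theorem~\ref{T2} concerns expansions in $\kappa$ about regular real tori with $g\ge2$. It makes no statement about transformations which have no autonomous limit, and we do not claim that the series in its converse part converge.

\end{document}
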